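\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\dtop}{d_{\mathrm{top}}}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\Es}{E\lp s\rp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

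\begin{document}

\title{Ribbon distance and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that Sarkar's ribbon distance remains unbounded when ribbon
  concordances are replaced by arbitrary locally flat concordances,
  and saddles by generators of the fundamental group. The examples are
  ribbon knots of genus two and unknotting number one, so the torsion
  order bounds from Khovanov and knot Floer homology can be
  arbitrarily far from sharp. The obstruction comes from the
  composition factors of an Alexander module over a ring of
  non-commuting power series.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Can concordance be broken into moves of bounded size? Sarkar's
\emph{ribbon distance} \cite{Sar} is one way to make this question
precise: $d(K,K')$ is the least $k$ such that one can pass from $K$ to
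$K'$ through any number of ribbon concordances, in either direction,
each with at most $k$ saddles. Sarkar bounded $d$ from below by the
order of the torsion in Lee homology, and left open whether it takes
arbitrarily large finite values. Juh\'asz, Miller and Zemke \cite{JMZ}
showed that it does. They used the torsion in knot Floer homology to
prove $d(T_{p,q}\#{-T_{p,q}},U)=\min\{p,q\}-1$, where $U$ is the
unknot. Gujral \cite{Guj} gave a similar bound from Bar-Natan
homology.

These bounds have two limitations. All three torsion orders are at
most the unknotting number \cite{AD,AE,Ali}, so they say little about
knots that are easy to unknot. They also count saddles, which may far
outnumber the handles needed to build the exterior of a concordance:
the knots $T_{p,q}\#{-T_{p,q}}$ bound disks whose exteriors have a
single $2$-handle \cite{MZ,HKP}. Thus the possibility remained that
any two concordant knots are joined by a chain of concordances with
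very simple exteriors.

We rule this out. Say that a locally flat concordance has \emph{rank}
at most $k$ if the group of its exterior is generated by the group of
either end together with $k$ more elements. Using rank in place of the
number of saddles gives a distance $\dtop\leq d$, defined in
Section~\ref{sec:distances}.

\begin{theorem}\label{thm:main}
  There are ribbon knots $K_1,K_2,\dots$, all of genus two and
  unknotting number one, and all with the same Seifert matrix, such
  that
  \[
  n\leq\dtop(K_n,U)\leq d(K_n,U).
  \]
  For all large $n$ we have $\dtop(K_n,U)=n$ and $d(K_n,U)\leq 4n$.
\end{theorem}

\begin{corollary}\label{cor:main}
  The Lee, Bar-Natan and knot Floer torsion orders of $K_n$ are at
  most one, although $d(K_n,U)\geq n$. Moreover, every smooth
  concordance class has infinite diameter with respect to $\dtop$.
\end{corollary}

The obstruction depends only on the zero-surgery. It therefore also
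shows that homology cobordism of $3$-manifolds is not generated by
cobordisms with a bounded number of handles.

\begin{theorem}\label{thm:cobordism}
  The zero-surgery on $K_n$ is smoothly homology cobordant to
  $S^1\times S^2$, but every chain of topological homology cobordisms
  joining these two manifolds contains one of rank (defined in
  Section~\ref{sec:cobordisms}) at least $n$.
\end{theorem}

Twisted Alexander modules have long been used to obstruct a single
concordance, or to count its critical points; see
\cite{CG,COT,FKLNP,Liv}. Counting their generators does not bound $d$,
since many small steps can build a large module. We count the
generators of the \emph{composition factors} instead. Over a principal
ideal domain these factors are cyclic, but over a ring of
non-commuting power series they can need any number of generators. The
main difficulty is to extend such a coefficient system across an
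unknown chain of cobordisms. We do this by choosing the roots of the
Alexander polynomial so that all the obstruction groups vanish.

The algebra in Section~\ref{sec:modules} adapts Cohn's theory of
torsion modules over semifirs \cite[Chapter~3]{Coh}. Composition
factors of modules over free group rings were used in boundary link
cobordism by Farber \cite{Far} and Sheiham \cite{She}. The first step
in the construction of our representation follows \cite{COT}, and the
second resembles the deformation of reducible representations in
\cite{HPS}. The surgeries that produce $K_n$ are of the kind studied
by Garoufalidis and Levine \cite{GL}.

\section{Homology cobordisms}\label{sec:cobordisms}

Unless stated otherwise, manifolds are compact, connected, oriented
and topological, and concordances are locally flat annuli in
$S^3\times[0,1]$. We write $M(K)$ for the zero-surgery on $K$. A
\emph{homology cobordism} is a $4$-manifold $V$ with two boundary
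components $M,M'$ whose inclusions induce isomorphisms on integral
homology. Its \emph{rank} is the least $k$ such that $\pi_1(V)$ is
generated by the image of $\pi_1(M)$ and $k$ more elements, and also
by the image of $\pi_1(M')$ and $k$ more elements. For example, a
cobordism with at most $k$ handles of index $1$ and at most $k$ of
index $3$ has rank at most $k$.

Given a ring $S$ and a homomorphism $\pi=\pi_1(Y)\to S^\times$, we
write $C_*(Y,Y';S)$ for the complex of left $S$-modules
$S\otimes_{\ZZ\pi}C_*(Y,Y';\ZZ\pi)$. Its cohomology groups
$H^*(Y,Y';S)$ are right $S$-modules. Compact manifolds have the
homotopy type of finite complexes \cite{KS}, so we may treat our chain
complexes as bounded complexes of finitely generated free modules.

\begin{lemma}\label{lem:rank}
  Let $V$ be a homology cobordism of rank at most $k$, and let $M$ be
  one of its ends. For any homomorphism $\pi_1(V)\to S^\times$, each
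  of $H_1(V,M;S)$ and $H^3(V,M;S)$ is generated by $k$ elements.
\end{lemma}

\begin{proof}
  Let $\pi=\pi_1(V)$ be generated by the image $G$ of $\pi_1(M)$ and
  by $g_1,\dots,g_k$. Then $H_0(V,M;\ZZ\pi)=0$, and $H_1(V,M;\ZZ\pi)$
  is the kernel of the augmentation $\ZZ[\pi/G]\to\ZZ$, which is
  generated by the elements $g_iG-G$. The lowest non-zero homology
  group commutes with change of coefficients, so $H_1(V,M;S)$ is
  generated by $k$ elements. The same argument applies to the other
  end $M'$, with $S$ regarded as a module on the other side.
  Poincar\'e duality identifies this last group with $H^3(V,M;S)$.
\end{proof}

A \emph{homology circle} is a manifold $W$ with the integral homology
of $S^1$. Fix an abelianization map $\phi\colon\pi_1(W)\to\ZZ$. For
$\mu\in\QQ^\times$, let $\QQ_\mu$ denote $\QQ$ with $g$ acting by
$\mu^{\phi(g)}$.

\begin{lemma}\label{lem:vanishing}
  Let $W$ be a homology circle, and let $\lambda_1\in\{2,\frac12\}$
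  and $\lambda_2\in\{\frac{16}{15},\frac{15}{16}\}$. If
  $\mu=\lambda_1^i\lambda_2^j$ with $i,j\geq0$ and $i+j\geq2$, then
  $H^*(W;\QQ_\mu)=0$.
\end{lemma}

\begin{proof}
  We first check that, in lowest terms, the numerator and denominator
  of $\mu$ differ by at least $2$. After inverting $\mu$ if necessary,
  $\mu=2^e/15^j$ with $e=4j\pm i$. The claim is clear if $j=0$, or if
  $j\geq1$ and $e\leq0$. Otherwise we must exclude $2^e=15^j\pm1$. The
  number $15^j-1$ is divisible by $7$. The number $15^j+1$ is twice an
  odd number greater than $1$ when $j$ is even, and $16$ times an odd
  number greater than $1$ when $j\geq3$ is odd. This leaves $j=1$ and
  $e=4$, which would force $i=0$.

  Hence $\mu\neq1$, and there is a prime $p$ such that $\mu$ is a unit
  in $\ZZ_{(p)}$ congruent to $1$ modulo $p$. Let $S^1\to W$ induce an
  isomorphism on homology. The cochain complex of $(W,S^1)$ over
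  $\ZZ_{(p)}$, twisted by $\mu$, reduces modulo $p$ to the untwisted
  complex, which is acyclic. By Nakayama's lemma the twisted complex
  is acyclic too. So $H^*(W;\QQ_\mu)\cong H^*(S^1;\QQ_\mu)=0$.
\end{proof}

We quote two further facts. The first goes back to Strebel \cite{Str},
and the second is classical.

\begin{theorem}[{\cite[Propositions~2.5 and~2.10, Theorem~4.4]{COT}}]
  \label{thm:cot}\leavevmode
  \begin{enumerate}[leftmargin=*]
  \item If $\Gamma$ is a poly-(torsion-free abelian) group, then
    $\QQ\Gamma$ is an Ore domain. A bounded complex of finitely
    generated free $\QQ\Gamma$-modules that becomes acyclic under the
    augmentation $\QQ\Gamma\to\QQ$ also becomes acyclic over the skew
    field of fractions of $\QQ\Gamma$.
  \item If $W$ is a $4$-dimensional homology circle with boundary
    $M(K)$, then the kernel of
    $H_1(M(K);\QQ[t^{\pm1}])\to H_1(W;\QQ[t^{\pm1}])$ is its own
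    annihilator under the non-singular Blanchfield pairing.
  \end{enumerate}
\end{theorem}

\section{Ribbon distances}\label{sec:distances}

The \emph{rank} of a concordance with exterior $X$ is the least $k$
such that, for each of its two ends $K$, the group $\pi_1(X)$ is
generated by the image of $\pi_1(S^3\setminus K)$ and $k$ more
elements. Let $\dtop(K,K')$ be the least $k$ such that $K$ and $K'$
are joined by a finite chain of concordances of rank at most $k$. It
is finite exactly when the knots are topologically concordant. We will
use four properties.
\begin{enumerate}[leftmargin=*,label=(D\arabic*)]
\item\label{d:ultra} Like $d$, the function $\dtop$ is symmetric and
  satisfies
  \[
  \dtop(K,K'')\leq\max\{\dtop(K,K'),\dtop(K',K'')\}.
  \]
\item\label{d:ribbon} $\dtop\leq d$. Indeed, the exterior of a ribbon
  concordance with $k$ saddles is built from one end with $k$ handles
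  of index $1$ and $k$ of index $2$ \cite{Gor}.
\item\label{d:sum} $\dtop(K\#J,K'\#J)\leq\dtop(K,K')$. Summing a
  concordance with $J\times[0,1]$ amalgamates its group with that of
  $J$ along a meridian, and this does not raise the rank.
\item\label{d:surgery} A concordance of rank at most $k$ from $K$ to
  $K'$ gives a homology cobordism of rank at most $k$ from $M(K)$ to
  $M(K')$. The annulus has a normal bundle \cite[Section~9.3]{FQ}, and
  surgery along it replaces $\pi_1(X)$ by a quotient.
\end{enumerate}

\begin{example}
  The standard concordance from $J\#{-J}$ to $U$ has group
  $\pi_1(S^3\setminus J)$. Torus knot groups have two generators, so
  $\dtop(T_{p,q}\#{-T_{p,q}},U)\leq2$ for all $p$ and $q$. Thus the
  examples of \cite{JMZ} stay at bounded distance from the unknot with
  respect to $\dtop$.
\end{example}

\section{A family of ribbon knots}\label{sec:knots}

We begin with an auxiliary knot $K_0$. Draw the standard genus two
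Seifert surface of the unknot as a disk with four bands
$A_1,B_1,A_2,B_2$. Let $\alpha_i$ and $\beta_i$ be simple closed
curves running once over $A_i$ and $B_i$, so that $\alpha_i$ meets
$\beta_i$ once and all other pairs are disjoint. The curves
$\alpha_1,\alpha_2$ bound disjoint compressing disks
$\Delta_1,\Delta_2$ on the positive side of the surface. Orient the
curves so that the Seifert form $\theta(x,y)=\lk(x,y^+)$ has
$\theta(\alpha_i,\beta_i)=1$ and $\theta(\beta_i,\alpha_i)=0$. Now
make three changes.
\begin{enumerate}[leftmargin=*]
\item Reroute $B_1$ through $\Delta_2$, avoiding $\Delta_1$, so that
  $\lk(\beta_1,\alpha_2)=-15$.
\item Put a full twist in $A_1$, so that
  $\theta(\alpha_1,\alpha_1)=1$.
\item The disk together with $A_1$ and $A_2$ is a pair of pants. Dehn
  twists parallel to its three boundary components can change
  $[\beta_i]$ to $[\beta_i]+\sum_j c_{ij}[\alpha_j]$ for any symmetric
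  integer matrix $(c_{ij})$. So there are disjoint simple closed
  curves $\delta_1,\delta_2$ with
  \[
  [\delta_1]=[\beta_1]+16[\alpha_1]+[\alpha_2],\qquad
  [\delta_2]=[\beta_2]+[\alpha_1],
  \]
  where $\delta_i$ runs once over $B_i$ and misses the other
  $B$-band. Choose a ball that avoids $\Delta_1\cup\Delta_2$ and meets
  the surface in one short segment of each $B_i$. Outside this ball,
  annular neighborhoods of $\delta_1$ and $\delta_2$ in the surface
  form a framed two-string tangle. Replace the two segments inside the
  ball by the mirror image of that tangle.
\end{enumerate}
The last step is the usual way to produce slice twisted doubles, often
attributed to Casson. Call the resulting surface $F$, and put
$K_0=\partial F$. Let $F'$ be $F$ with the twist in $A_1$ removed, so
that $\Delta_1$ compresses $F'$. Let $N$ be a regular neighborhood of
$F'\cup\Delta_1$, containing $F$ and a ball around the twist. Finally,
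let $a,b\in\pi_1(S^3\setminus N)$ be meridians of $B_1,B_2$, linking
$\delta_1,\delta_2$ positively.

\begin{lemma}\label{lem:base}
  The knot $K_0$ is ribbon, and has Alexander polynomial
  \[
  (t-2)(2t-1)(15t-16)(16t-15).
  \]
  Its rational Alexander module is generated by $a$. For a suitable
  generator $t$ of the deck group, the relation $b=15(1-t)a$ holds in
  this module.
\end{lemma}

\begin{proof}
  The framed link $\delta_1\cup\delta_2$ is the double of a framed
  tangle. It therefore bounds disjoint ribbon disks over which the
  framing extends, and surgering $F$ along them gives a ribbon disk
  for $K_0$. In particular $\theta(\delta_i,\delta_j)=0$. Step~(3)
  does not change linking numbers with the $\alpha_i$, so in the basis
  $\delta_1,\delta_2,\alpha_1,\alpha_2$ we have
  \[
  \theta=\begin{pmatrix}0&0&16&-15\\0&0&1&0\\17&1&1&0\\-15&1&0&0\end{pmatrix},
  \quad
  \theta-t\theta^{T}=\begin{pmatrix}
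    0&0&16-17t&15t-15\\0&0&1-t&-t\\17-16t&1-t&1-t&0\\15t-15&1&0&0
  \end{pmatrix}.
  \]
  The two off-diagonal $2\times2$ blocks of the second matrix have
  determinants $(2t-1)(16t-15)$ and $(t-2)(15t-16)$. Its rows are the
  relations among the dual basis $a,b,\alpha_1^*,\alpha_2^*$ of
  $H_1(S^3\setminus F)$. The last row says $b=15(1-t)a$. Since $1-t$
  acts invertibly on the module, the third and second rows then
  express $\alpha_1^*$ and $\alpha_2^*$ as multiples of $a$.
\end{proof}

Now fix $n\geq1$. Let $\Phi$ be the fifteenth cyclotomic polynomial.
Since $\Phi(1)=1$, we can write $\Phi(z)=1+(z-1)\Psi(z)$ with
$\Psi\in\ZZ[z]$. Let $P$ be the $n\times n$ companion matrix of
$z^n-2$.

Take an unlink $O=O_1\cup\dots\cup O_n$ in a ball disjoint from $N$,
with meridians $y_1,\dots,y_n$. For each $i$, let $w_i$ be a product
of elements $(gy_jg^{-1})^{\pm1}$, with $g$ in the free group on $a$
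and $b$, such that the total exponent of $gy_jg^{-1}$ is the
coefficient of $g$ in the $(i,j)$ entry of $\Psi(a)I-(b-1)P$. Put
\begin{equation}\label{eq:relators}
  r_i=y_i\cdot a\cdot w_ia^{-1}w_i^{-1}.
\end{equation}
Setting $y_1=\dots=y_n=1$ in the Fox derivatives gives
\begin{equation}\label{eq:jacobian}
  \Big(\frac{\partial r_i}{\partial y_j}\Big)\Big|_{y=1}
  =I+(a-1)\big(\Psi(a)I-(b-1)P\big)=\Phi(a)I-(a-1)(b-1)P.
\end{equation}

The word $r_i$ is $y_i$ times two conjugates of $a^{\pm1}$. So we may
start with a small meridian circle of $O_i$, push two fingers out of
it along arcs in $S^3\setminus(N\cup O)$ and across the band $B_1$,
and obtain a curve $R_i\subset S^3\setminus(N\cup O)$ representing
$r_i$. Put $R=\bigcup_iR_i$. If we ignore $K_0$, the link $O\cup R$ is
a split union of $n$ Hopf links, so zero-surgery on it gives $S^3$.
Define $K_n$ to be the image of $K_0$ after this surgery.

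\begin{lemma}\label{lem:knots}
  The knots $K_n$ have the following properties.
  \begin{enumerate}[leftmargin=*]
  \item $K_n$ has Seifert matrix $\theta$, genus two, and unknotting
    number one.
  \item There is a ribbon concordance from $K_n$ to $K_0$ with $4n$
    saddles. In particular, $K_n$ is ribbon.
  \item There is a smooth concordance of rank at most $n$ between
    $K_0$ and $K_n$. The associated homology cobordism $V_n$ is
    obtained from $M(K_0)\times[0,1]$ by attaching $1$-handles
    $y_1,\dots,y_n$, and then $2$-handles along $r_1,\dots,r_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The link $O\cup R$ misses $F$, and its components have linking
  number zero with every curve on $F$. So $F$ survives the surgery
  with the same Seifert form. The Alexander polynomial has degree
  four, and hence the genus is two.

  Removing the twist from $A_1$ is a crossing change inside $N$, and
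  it turns $K_0$ into $\partial F'$. Let $F_2\subset F'$ be the genus
  one subsurface carrying $A_2$ and $B_2$. Compressing $F'$ along
  $\Delta_1$ shows that $\partial F'$ is isotopic to $\partial F_2$
  inside $N$. The knot $\partial F_2$ is trivial, because $\Delta_2$
  compresses $F_2$ to a disk. The fingers of $R$ crossed only $B_1$,
  so $O\cup R$ is isotopic in $S^3\setminus F_2$ to a union of Hopf
  links in a ball. Thus $\partial F_2$ is still trivial after the
  surgery, and the same crossing change unknots $K_n$.

  (2) The curves $R_i$ bound disjoint disks, the $i$th of which meets
  $O_i$ once, misses the rest of $O$, and meets $K_0$ in four points.
  Slide these four strands of $K_0$ over $O_i$. Each $R_i$ is then a
  zero-framed meridian of $O_i$, so $O\cup R$ can be erased. This
  exhibits $K_n$ as the result of fusing $K_0$, along $4n$ bands, with
  $4n$ parallel copies of components of $O$. Those copies form an
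  unlink split from $K_0$.

  (3) Regard the $O_i$ as dotted circles and the $R_i$ as zero-framed
  $2$-handles attached to $S^3\times[0,1]$. The handles cancel in
  pairs, so $K_0\times[0,1]$ becomes a concordance from $K_0$ to
  $K_n$. Its exterior has the stated handles relative to one end, and
  only $2$- and $3$-handles relative to the other.
\end{proof}

\section{Modules over free power series}\label{sec:modules}

Fix a field $\FF$ of characteristic zero with an automorphism
$\gamma$, and a finite-dimensional rational vector space $H$ with an
automorphism $\tau$. Together they give an automorphism $\sigma$ of
the tensor algebra $\bigoplus_j\FF\otimes H^{\otimes j}$. Put
\[
S_j=(\FF\otimes H^{\otimes j})\lp t\rp,\qquad S=\prod_{j\geq0}S_j,
\]
where Laurent series in $t$ are multiplied using the rule
$tx=\sigma(x)t$. Then $D=S_0$ is a skew field. A square matrix over
$S$ is invertible exactly when its degree zero part is invertible over
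$D$. In particular $S$ is a local ring, with maximal ideal
$\mm=\prod_{j\geq1}S_j$ and residue field $D$. Any basis of $H$ is a
basis of $\mm$ as a right $S$-module, and so
$\mm^i=\prod_{j\geq i}S_j$.

We also need a map to a skew field. Let $\FF(H)$ be the field of
fractions of $\FF\otimes\Sym H$, and let $E=\FF(H)\lp t\rp$, again
twisted by $\sigma$. Let $s$ be a central variable. Projecting tensors
to $\Sym H$, and multiplying by $s^j$ in degree $j$, defines a ring
homomorphism
\[
S\longrightarrow E[[s]]\subset\Es
\]
that sends $\mm$ into $sE[[s]]$.

Modules are left modules unless stated otherwise, and matrices act on
row vectors.

\begin{lemma}\label{lem:free}
  Every finitely generated submodule of $S^r$ is free of finite rank.
\end{lemma}

\begin{proof}
  Given such a submodule $L$, Nakayama's lemma provides a surjection
  $S^m\to L$ that is an isomorphism modulo $\mm$. Let $Z$ be its
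  kernel. The right module $D$ has the free resolution $\mm\to S$, so
  $\Tor_1(D,L)\cong\Tor_2(D,S^r/L)=0$. Therefore $Z=\mm Z$, and
  $Z\subset\bigcap_i\mm^iS^m=0$.
\end{proof}

It follows that finitely presented modules have free resolutions of
length one, and that kernels, images and cokernels of maps between
them are finitely presented. Call a finitely presented module $T$
\emph{torsion} if $\Es\otimes_ST$ and $\Tor_1^S(\Es,T)$ both vanish.
Equivalently, $T=S^m/S^mA$ for a square matrix $A$ that is invertible
over $\Es$. A non-zero torsion module is \emph{simple} if it has no
torsion submodules other than $0$ and itself.

\begin{lemma}\label{lem:torsion}\leavevmode
  \begin{enumerate}[leftmargin=*]
  \item Kernels, images and cokernels of maps between torsion modules
    are torsion.
  \item Every torsion module has a finite filtration with simple
    quotients. These composition factors are unique up to order and
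    isomorphism.
  \item If a torsion module is generated by $k$ elements, then so is
    each of its composition factors.
  \item Let $C$ be a bounded complex of finitely generated free
    modules that becomes acyclic over $\Es$. Then each $H_i(C)$ is
    torsion, and needs no more generators than $H^{i+1}(C)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $L$ be the image of a map $T\to T'$. Then $\Es\otimes L=0$,
  because $L$ is a quotient of $T$. Also $\Tor_1(\Es,L)=0$, because
  $\Tor_2(\Es,T'/L)$ and $\Tor_1(\Es,T')$ vanish. The long exact
  sequence of $\Tor$ now deals with the kernel and the cokernel.

  (2) For a torsion module $T$, the $E[[s]]$-module $E[[s]]\otimes T$
  has finite length, and $\Tor_1(E[[s]],T)=0$. So this length is
  additive in short exact sequences. It is positive when $T\neq0$,
  since $E[[s]]\otimes T$ surjects onto $E\otimes_D(T/\mm T)$. Torsion
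  modules therefore form an abelian category in which every object has
  finite length, and the Jordan--H\"older theorem applies.

  (3) Let $S^k\to T$ be onto and let $T'\subset T$ be torsion. The
  preimage of $T'$ in $S^k$ is finitely generated, hence free. Its
  rank is $k$, because $T/T'$ is torsion. So $T'$ and its quotients
  are generated by $k$ elements.

  (4) By Lemma~\ref{lem:free} the boundaries $B_i$ are free. Hence
  $C_i\cong Z_i\oplus B_{i-1}$, the cycles $Z_i$ are free as well, and
  $C$ is the direct sum of the two-term complexes $B_i\to Z_i$. Each
  summand is acyclic over $\Es$, so $H_i(C)$ is torsion. If $m$ is its
  minimal number of generators, then $H_i(C)=S^m/S^mA$ for an
  $m\times m$ matrix $A$ with entries in $\mm$. The right module
  $\Ext^1(H_i(C),S)=S^m/AS^m$ also needs $m$ generators, and it is a
  direct summand of $H^{i+1}(C)$.
\end{proof}

For a torsion module $T$, let $\nu_k(T)$ be the number of its
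composition factors that cannot be generated by $k$ elements. This
number is additive in short exact sequences, and it vanishes if $T$ is
generated by $k$ elements. The next lemma shows that it does not
always vanish.

\begin{lemma}\label{lem:simple}
  Let $P$ be an $n\times n$ matrix over $\FF$ with irreducible
  characteristic polynomial, and let $x,y\in\FF\otimes H$ be linearly
  independent over $\FF$. Suppose that $A$ is an $n\times n$ matrix
  over $S$, invertible over $\Es$, with
  \[
  A\equiv xI-yP\pmod{\mm^2}.
  \]
  Then $S^n/S^nA$ is simple, and it cannot be generated by fewer than
  $n$ elements.
\end{lemma}

\begin{proof}
  The second claim holds because the entries of $A$ lie in $\mm$.

  Suppose that there is a proper non-zero torsion submodule. As in the
  proof of Lemma~\ref{lem:torsion}(3), its preimage in $S^n$ is free
  of rank $n$. This gives a factorization $A=BC$ into two
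  non-invertible $n\times n$ matrices. Comparing the parts of degree
  zero and one, we find
  \[
  B_0C_0=0,\qquad B_0C_1+B_1C_0=xI-yP,
  \]
  with $B_0$ and $C_0$ singular over $D$. Let $X$ be the space of rows
  $\xi\in D^n$ with $\xi B_0=0$, and let $Y$ be the space of columns
  $\eta\in D^n$ with $C_0\eta=0$. Both are non-zero. Since
  $\rk B_0+\rk C_0\leq n$, we have $\dim X+\dim Y\geq n$. Moreover,
  \begin{equation}\label{eq:block}
    \xi(xI-yP)\eta=0\qquad\text{for all }\xi\in X,\ \eta\in Y.
  \end{equation}

  Let $X_0\subset\FF^n$ consist of the constant terms, with respect to
  $t$, of the vectors in $X\cap\FF[[t]]^n$. That intersection is a
  direct summand of $\FF[[t]]^n$ of rank $\dim X$, so
  $\dim_\FF X_0=\dim X$. Define $Y_0$ in the same way. Taking constant
  terms in \eqref{eq:block} gives
  $(\xi_0\eta_0)x-(\xi_0P\eta_0)y=0$ for all $\xi_0\in X_0$ and
  $\eta_0\in Y_0$. As $x$ and $y$ are independent, both $Y_0$ and
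  $PY_0$ lie in the annihilator of $X_0$. By the dimension count,
  $Y_0$ equals this annihilator. So $Y_0$ is a proper non-zero
  $P$-invariant subspace, contrary to the hypothesis on $P$.
\end{proof}

\section{Power series representations}\label{sec:representations}

We now show that every homology circle bounded by $M(K_0)$ carries a
useful coefficient system of this kind.

\begin{proposition}\label{prop:rep}
  Let $W$ be a $4$-dimensional homology circle with boundary $M(K_0)$.
  Put $\pi=\pi_1(W)$ and $\pi'=[\pi,\pi]$. Then there are data
  $(\FF,\gamma,H,\tau)$ as in Section~\ref{sec:modules}, and a
  homomorphism $\rho\colon\pi\to S^\times$, with the following
  properties.
  \begin{enumerate}[leftmargin=*,label=(R\arabic*)]
  \item\label{r:field} The polynomial $z^n-2$ is irreducible over
    $\FF$ for all $n\geq1$.
  \item\label{r:unit} If $g\notin\pi'$, then $\rho(g)-1$ is a unit.
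  \item\label{r:deep} If $g\in[\pi',\pi']$, then
    $\rho(g)\equiv1\pmod{\mm^2}$.
  \item\label{r:ab} There are independent vectors $x,y\in H$ and a
    primitive fifteenth root of unity $\zeta\in\FF$ such that
    $\rho(a)\equiv\zeta(1+x)$ and $\rho(b)\equiv1+y\pmod{\mm^2}$.
  \item\label{r:acyclic} If $V\subset W$ is a homology cobordism with
    an end $M$, then $C_*(V,M;S)$ becomes acyclic over $\Es$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We construct $\rho$ in three steps, and then check the properties.
  Choose the sign of $\phi\colon\pi\to\ZZ$ so that conjugation by an
  element $g_0$ with $\phi(g_0)=1$ induces the action of $t$ from
  Lemma~\ref{lem:base}.

  \smallskip\noindent\textbf{Step 1: a metabelian representation.} By
  Lemma~\ref{lem:base}, $H_1(M(K_0);\QQ[t^{\pm1}])$ is the sum of four
  eigenlines of $t$, with eigenvalues $2^{\pm1}$ and
  $(\frac{16}{15})^{\pm1}$, and $a$ has a non-zero component in each.
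  The Blanchfield pairing is non-zero between the lines with
  eigenvalues $\lambda$ and $\lambda^{-1}$. By
  Theorem~\ref{thm:cot}(2), we can therefore choose
  $\lambda_1\in\{2,\frac12\}$ and
  $\lambda_2\in\{\frac{16}{15},\frac{15}{16}\}$ whose eigenlines
  inject into
  \[
  H_1(W;\QQ[t^{\pm1}])=(\pi'/[\pi',\pi'])\otimes\QQ.
  \]
  This space is finite-dimensional because $W$ is a homology circle.
  Let $H$ be the sum of its generalized eigenspaces for $\lambda_1$
  and $\lambda_2$, and let $\tau$ be the action of $t$ on $H$. Let
  $u(g)$ be the projection of $gg_0^{-\phi(g)}$ to $H$ along the other
  primary summands. Then $(u,\phi)$ is a homomorphism from $\pi$ to
  $\Gamma=H\rtimes_\tau\ZZ$, and
  \begin{equation}\label{eq:uab}
    u(a)=e_1+e_2,\qquad
    u(b)=15(1-\lambda_1)e_1+15(1-\lambda_2)e_2,
  \end{equation}
  where $e_i\neq0$ and $\tau e_i=\lambda_ie_i$. These two vectors are
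  independent, since $\lambda_1\neq\lambda_2$.

  \smallskip\noindent\textbf{Step 2: a non-commutative lift.} Let
  $\LL_j\subset H^{\otimes j}$ be the degree $j$ part of the free Lie
  algebra on $H$, and let $G_j=\exp\big(\prod_{i\geq j}\LL_i\big)$.
  These are groups of units in $\prod_iH^{\otimes i}$, preserved by
  $\tau$, with $G_1/G_2\cong H$. For $j\geq2$ there is an extension
  \[
  0\longrightarrow\LL_j\longrightarrow(G_1/G_{j+1})\rtimes\ZZ
  \longrightarrow(G_1/G_j)\rtimes\ZZ\longrightarrow1,
  \]
  in which the quotient acts on $\LL_j$ through $\ZZ$. The obstruction
  to lifting a homomorphism from $\pi$ across this extension lies in
  $H^2(\pi;\LL_j)$, which injects into $H^2(W;\LL_j)$. The module
  $\LL_j$ has a filtration with quotients $\QQ_\mu$, where each $\mu$
  is a product of $j$ factors from $\{\lambda_1,\lambda_2\}$. So
  $H^2(W;\LL_j)=0$ by Lemma~\ref{lem:vanishing}. Starting from
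  $(u,\phi)$, lifting repeatedly and passing to the limit, we obtain a
  homomorphism $(\omega,\phi)\colon\pi\to G_1\rtimes\ZZ$ with
  \[
  \omega(g)\in\exp\Big(u(g)+\prod_{j\geq2}\LL_j\Big).
  \]

  \smallskip\noindent\textbf{Step 3: a character.} Let $\FF_0$ be the
  field generated over $\QQ$ by all roots of unity of odd order. These
  roots form a group isomorphic to $\QQ/\ZZ[\frac12]$, so there is a
  homomorphism $\iota$ from $\QQ$ onto that group with kernel
  $15\,\ZZ[\frac12]$. Squaring the roots of unity defines an
  automorphism of $\FF_0$. Let $\gamma$ be this automorphism if
  $\lambda_1=2$, and its inverse if $\lambda_1=\frac12$. Then
  $\gamma(\iota(q))=\iota(\lambda_1q)$. On $H_0=\QQ e_1\oplus\QQ e_2$,
  define
  \[
  \chi(q_1e_1+q_2e_2)=\iota(q_1),
  \]
  so that $\gamma\circ\chi=\chi\circ\tau$ on $H_0$.

  To extend $\chi$ to $H$, take the group algebra $\FF_0[H]$ and
  divide by the relations $[v]=\chi(v)$ for $v\in H_0$. The quotient
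  is the group algebra of a vector space complement to $H_0$, so it is
  a domain. Let $\FF$ be its field of fractions. The automorphism of
  $\FF_0[H]$ given by $\gamma$ and $\tau$ preserves the relations, and
  so it induces an automorphism of $\FF$, still called $\gamma$. The
  map $v\mapsto[v]$ is then a character $\chi\colon H\to\FF^\times$
  extending the previous one, and $\gamma\circ\chi=\chi\circ\tau$.

  \smallskip
  Form the ring $S$ from $(\FF,\gamma,H,\tau)$, and set
  \[
  \rho(g)=\chi(u(g))\,\omega(g)\,t^{\phi(g)}.
  \]
  This is a homomorphism, because $\chi$ is equivariant and its values
  commute with $G_1$.

  The prime $2$ is unramified in cyclotomic fields of odd order, so
  $z^n-2$ is irreducible over $\FF_0$ by Eisenstein's criterion. The
  field $\FF$ is a directed union of purely transcendental extensions
  of $\FF_0$, and \ref{r:field} follows. We have
  \[
  \rho(g)\equiv\chi(u(g))\,(1+u(g))\,t^{\phi(g)}\pmod{\mm^2},
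  \]
  which gives \ref{r:unit} and \ref{r:deep}. Together with
  \eqref{eq:uab} it also gives \ref{r:ab}, with $x=u(a)$, $y=u(b)$ and
  $\zeta=\iota(1)$; here we use $15(1-\lambda_1)\in\ker\iota$.

  For \ref{r:acyclic}, note that the $\LL_j$ with $j\geq2$ vanish in
  $\Sym H$. So the map $\QQ\pi\to\Es$ factors through the homomorphism
  \[
  \QQ\Gamma\longrightarrow\Es,\qquad(v,m)\longmapsto\chi(v)e^{sv}t^m.
  \]
  This homomorphism is injective. Indeed, if $\sum c_{v,m}(v,m)$ lies
  in its kernel, then the coefficient of $s^jt^m$ gives
  $\sum_vc_{v,m}\chi(v)v^j=0$ in the field $\FF(H)$ for all $j\geq0$,
  and the Vandermonde determinant forces every $c_{v,m}$ to vanish.
  Thus $\Es$ contains the skew field of fractions of $\QQ\Gamma$.
  Since $H_*(V,M;\QQ)=0$, Theorem~\ref{thm:cot}(1) gives
  \ref{r:acyclic}.
\end{proof}

\section{Main theorem}\label{sec:main}

We first prove the statement about zero-surgeries, and then deduce the
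statements about knots.

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
  Since $K_n$ is ribbon, $M(K_n)$ is smoothly homology cobordant to
  $S^1\times S^2$. Put $k=n-1$. Suppose that there are $3$-manifolds
  \[
  S^1\times S^2=M_0,\ M_1,\ \dots,\ M_\ell=M(K_n)
  \]
  and homology cobordisms $Z_i$ between $M_{i-1}$ and $M_i$, each of
  rank at most $k$. With $V_n$ as in Lemma~\ref{lem:knots}(3), the
  union
  \[
  W=(S^1\times B^3)\cup Z_1\cup\dots\cup Z_\ell\cup V_n
  \]
  is a homology circle with boundary $M(K_0)$. Take
  $\rho\colon\pi\to S^\times$ from Proposition~\ref{prop:rep}. All
  homology groups below have coefficients in $S$.

  By \ref{r:unit}, $H_*(S^1\times S^2)=0$. By \ref{r:acyclic} and
  induction along the chain, each of $M_i$, $Z_i$, $V_n$ and $M(K_0)$
  is acyclic over $\Es$. Their absolute and relative homology groups
  are therefore torsion, by Lemma~\ref{lem:torsion}(4). We will
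  compute $\nu_k(H_1(M(K_n)))$ from each side of $M(K_n)$, and get
  different answers.

  \begin{itemize}[leftmargin=*]
  \item\textbf{From the chain.} Let $M$ be either end of $Z_i$, and
    consider the exact sequence
    \[
    H_2(Z_i,M)\longrightarrow H_1(M)\longrightarrow H_1(Z_i)
    \longrightarrow H_1(Z_i,M).
    \]
    By Lemma~\ref{lem:rank} and Lemma~\ref{lem:torsion}(4), the two
    outer terms are generated by $k$ elements. So $\nu_k$ vanishes on
    them, and on the kernel and cokernel of the middle map. Hence
    \[
    \nu_k(H_1(M_{i-1}))=\nu_k(H_1(Z_i))=\nu_k(H_1(M_i))
    \]
    for every $i$. Since $H_1(M_0)=0$, we get
    $\nu_k(H_1(M(K_n)))=0$.

  \item\textbf{From $V_n$.} The cobordism $V_n$ is built from $M(K_n)$
    with handles of index $2$ and $3$, so $H_1(M(K_n))\to H_1(V_n)$ is
    onto. By \ref{r:unit} we have $H_0(M(K_0))=0$, so
    $H_1(V_n)\to H_1(V_n,M(K_0))$ is onto as well. Thus $H_1(M(K_n))$
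    surjects onto
    \[
    H_1(V_n,M(K_0))=S^n/S^nA,\qquad
    A=\Big(\rho\Big(\frac{\partial r_i}{\partial y_j}\Big)\Big).
    \]
    The matrix $A$ is invertible over $\Es$ by \ref{r:acyclic}.

    In $\pi$, the relation $r_i=1$ and \eqref{eq:relators} express
    $y_i^{-1}$ as the commutator of $a$ and $w_i$. So every $y_i$ lies
    in $\pi'$, and hence so does every $w_i$. Since $a\in\pi'$, it
    follows that $y_i\in[\pi',\pi']$, and
    $\rho(y_i)\equiv1\pmod{\mm^2}$ by \ref{r:deep}. Now
    \eqref{eq:jacobian} and \ref{r:ab} give
    \begin{align*}
      A&\equiv\Phi(\rho(a))\,I-(\rho(a)-1)(\rho(b)-1)\,P\\
       &\equiv\zeta\Phi'(\zeta)\,x\,I-(\zeta-1)\,y\,P\pmod{\mm^2}.
    \end{align*}
    The scalars $\zeta\Phi'(\zeta)$ and $\zeta-1$ are non-zero, and
    $P$ has irreducible characteristic polynomial over $\FF$ by
    \ref{r:field}. By Lemma~\ref{lem:simple}, the module $S^n/S^nA$ is
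    simple and cannot be generated by $k$ elements. Therefore
    $\nu_k(H_1(M(K_n)))\geq1$.
  \end{itemize}
  This contradiction shows that no such chain exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:knots}, the knots $K_n$ are ribbon, have genus two
  and unknotting number one, and share the Seifert matrix $\theta$.
  Theorem~\ref{thm:cobordism} and \ref{d:surgery} give
  $\dtop(K_n,U)\geq n$, and \ref{d:ribbon} gives
  $d(K_n,U)\geq\dtop(K_n,U)$. The number $c=d(K_0,U)$ is finite by
  Lemma~\ref{lem:base}. Lemma~\ref{lem:knots} and \ref{d:ultra} give
  \[
  \dtop(K_n,U)\leq\max\{n,c\},\qquad d(K_n,U)\leq\max\{4n,c\},
  \]
  which proves the last statement for $n\geq c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  The torsion orders of Lee homology over $\QQ$, of Bar-Natan homology
  over $\FF_2$, and of knot Floer homology over $\FF_2$ are each at
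  most the unknotting number, by \cite{AD}, \cite{Ali} and \cite{AE}
  respectively. This proves the first statement.

  For the second, fix a knot $K$. Put $J=K\#{-K}$ and $c=\dtop(J,U)$,
  which is finite. Pass from $K_n$ to $U$ through $K_n\#J$ and $J$.
  Then \ref{d:ultra} and \ref{d:sum} give
  \begin{align*}
    n&\leq\max\{\dtop(K_n,K_n\#J),\ \dtop(K_n\#J,J),\ \dtop(J,U)\}\\
     &\leq\max\{c,\ \dtop(K_n\#K,K)\}.
  \end{align*}
  So $\dtop(K_n\#K,K)\geq n$ whenever $n>c$, and $K_n\#K$ is smoothly
  concordant to $K$.
\end{proof}

\begin{example}
  For large $m\neq n$, the knots $K_m$ and $K_n$ lie at different
  distances from $U$. So \ref{d:ultra} forces
  $\dtop(K_m,K_n)=\max\{m,n\}$.
\end{example}

\begin{remark}
  The proof needs two independent classes to survive in the Alexander
  module of $W$. It therefore does not decide whether $\dtop$ is
  unbounded on slice knots of genus one. It also says nothing about
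  the analogue of Theorem~\ref{thm:cobordism} for smooth homology
  cobordisms between integral homology spheres.
\end{remark}

\end{document}
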